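\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\und}{\underline}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of the $v$-function bounds]
{A short proof of the $v$-function bounds for the stirring process
with births and deaths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with a better exponent, of the bounds of De Masi,
Presutti, Tsagkarogiannis and Vares on the truncated correlations of the
stirring process with births and deaths at the boundary. The analysis of the
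correlation hierarchy is replaced by the fact that a certain polynomial has real
roots, together with one Gronwall inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $K\ge1$ and a number $j>0$. For $N\ge K$ put $\eps=1/N$ and
\[
\La_N=[-N,N]\cap\mathbb Z,\qquad I_+=\{N-K+1,\dots,N\},\qquad I_-=-I_+,
\qquad I=I_+\cup I_-.
\]
The process studied here is the Markov chain on $\{0,1\}^{\La_N}$ generated by
$\eps^{-2}(L_0+\eps L_b)$, where
\begin{align*}
L_0f(\eta)&=\frac12\sum_{x=-N}^{N-1}\big[f(\eta^{(x,x+1)})-f(\eta)\big],\\
L_bf(\eta)&=\frac j2\sum_{\pm}\sum_{x\in I_\pm}D_\pm\eta(x)
\big[f(\eta^{(x)})-f(\eta)\big].
\end{align*}
In $\eta^{(x,x+1)}$ the values at $x$ and $x+1$ have been swapped, in
$\eta^{(x)}$ the value at $x$ has been flipped, and
\[
D_+u(x)=[1-u(x)]\prod_{x<y\le N}u(y),\qquad
D_-u(x)=u(x)\prod_{-N\le y<x}[1-u(y)].
\]
Thus $L_0$ stirs the contents of the sites. The generator $L_b$ fills the
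rightmost empty site of $I_+$ and empties the leftmost occupied site of $I_-$,
each at rate $j/2$, whenever such sites exist.

The model was introduced in \cite{DPTV1} to describe reservoirs which drive a
current through a diffusive medium. When $K\ge2$ the equation for the mean
density is not closed. The hydrodynamic limit in \cite{DPTV1} rests on a theorem
of De Masi, Presutti, Tsagkarogiannis and Vares \cite{DPTV2}, by which the
truncated correlations of order $n$ decay with an exponent proportional to $n$,
up to times of order $\log N$. Their proof follows the method of \cite{DP,FPSV}.
The equations for the correlations are iterated, the resulting terms are
classified by a branching process, and they are estimated by coupling stirring
particles with independent ones. A second iteration then reaches long times.
As far as we know this has remained the only proof. The sharper bounds for small
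$n$ in \cite{BGT1}, used for the fluctuations in \cite{BGT2}, take the theorem as
an input. The entropy method of \cite{EGN} yields the hydrodynamic limit without
estimating correlations.

Here we prove the theorem without the hierarchy and without the coupling,
treating short and long times together. No estimate is taken from
\cite{DPTV1,DPTV2}. The outside tools are elementary facts on the simple random
walk, Hurwitz's theorem on zeros of holomorphic functions, the Lie product
formula, and Bernstein's inequality for martingales.

\section{Main result}

Let the process $\eta(\cdot,t)$ start from a product measure $\mu^\eps$, possibly
a point mass, and write $\Pp,\E$ for its law and expectation. Let $\Delta$ be the
Laplacian with reflection,
$\Delta u(x)=\sum_{y\in\La_N:|y-x|=1}[u(y)-u(x)]$, and put
\[
b(u)(x)=\frac j2\big[\one_{x\in I_+}D_+u(x)-\one_{x\in I_-}D_-u(x)\big].
\]
The reference profile $\rho_\eps$ solves
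\begin{equation}\label{rho}
\frac{d}{dt}\rho_\eps=\frac{\eps^{-2}}2\Delta\rho_\eps+\eps^{-1}b(\rho_\eps),
\qquad \rho_\eps(x,0)=\mu^\eps[\eta(x)=1].
\end{equation}
The right hand side is polynomial and does not point out of the cube
$[0,1]^{\La_N}$ on any face, so there is a unique global solution and it stays in
the cube. For $\und x=(x_1,\dots,x_n)$ with distinct entries in $\La_N$, the
$v$-function is
\[
v^\eps(\und x,t|\mu^\eps)=\E\Big[\prod_{i=1}^n
\{\eta(x_i,t)-\rho_\eps(x_i,t)\}\Big].
\]
Clearly $|v^\eps|\le1$. The following is \cite[Theorem 2.1]{DPTV2}.

\begin{thm}\label{old}
There are $\tau>0$ and $c^*>0$ with this property. Given $\beta^*>0$ and
$n\ge1$, there is $c_n<\infty$ such that, for all $\eps$, $\mu^\eps$ and $\und x$
as above,
\begin{equation}\label{oldbound}
|v^\eps(\und x,t|\mu^\eps)|\le
\begin{cases}
c_n(\eps^{-2}t)^{-c^*n},& 0<t\le\eps^{\beta^*},\\
c_n\,\eps^{(2-\beta^*)c^*n},&\eps^{\beta^*}\le t\le\tau\log\eps^{-1}.
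\end{cases}
\end{equation}
\end{thm}

We shall obtain it from a single bound valid at all times.

\begin{thm}\label{new}
Let $\gamma=1/(2K+9)$. There is $\lambda=\lambda(K,j)>0$ and, for each $n\ge1$, a
constant $C_n=C_n(K,j)$ such that, for all $\eps$, $\mu^\eps$, $\und x$ and
$t>0$,
\begin{equation}\label{newbound}
|v^\eps(\und x,t|\mu^\eps)|\le
C_n\,e^{n\lambda t}\big(\eps^{-2}\min\{t,1\}\big)^{-\gamma n}.
\end{equation}
\end{thm}

\noindent{\bf Proof of Theorem \ref{old}.}
Take any $c^*\in(0,\gamma)$ and $0<\tau\le2(\gamma-c^*)/\lambda$. For $t\le1$,
\eqref{newbound} and $|v^\eps|\le1$ give $|v^\eps|\le c_n(\eps^{-2}t)^{-c^*n}$,
which implies both lines of \eqref{oldbound} at these times. For
$1\le t\le\tau\log\eps^{-1}$ we get
$|v^\eps|\le C_n\eps^{(2\gamma-\lambda\tau)n}\le C_n\eps^{2c^*n}$. \qed

\medskip
The exponents obtained in \cite{DPTV2} are $c^*<1/(4K+8)$. Since
$\gamma>1/(4K+8)$, all of them, and the endpoint, are covered with one value of
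$\tau$.

\medskip
\noindent{\bf Scheme of proofs.}
Section \ref{sec:rw} collects heat kernel bounds. In Section \ref{sec:stir} we
switch off the births and deaths. The $n$-point function is then the constant
term of a polynomial with real roots, and the sum of the squares of the roots is
given by two-point functions. The arithmetic-geometric mean inequality therefore
reduces every $n$ to $n=2$. In Section \ref{sec:conc} we show, for the full
process, that a smoothed version of the configuration is close to $\rho_\eps$ in
every $L^p$. In Section \ref{sec:proof} we go back from the final time to the last
long interval without births or deaths, and apply Section \ref{sec:stir} on that
interval. Each later birth or death spoils at most $K$ factors of the
$v$-function, and its small probability pays for them.

The reality of the roots is a consequence of the theorem of Borcea, Br\"and\'en
and Liggett \cite{BBL} that stirring preserves the strong Rayleigh property; we
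include a proof. It was applied to limit theorems by Liggett \cite{Li}. The
closest use to ours that we know is by Chen \cite{Chen}, who bounds centered
moments of all degrees by one- and two-particle quantities in a study of cutoff
on tori. The formula for the two-point function in Lemma \ref{cov} is classical,
see \cite{DP,FPSV}. Measuring the distance from $\rho_\eps$ after smoothing with
the heat kernel is an idea of \cite{DP,DPTV2}, and stirring paths are traced
backwards through boundary updates in \cite{Er}.

\section{The reflected random walk}\label{sec:rw}

\emph{From now on time is microscopic.} We write $\eta_t=\eta(\cdot,\eps^2t)$ and
$\rho_t=\rho_\eps(\cdot,\eps^2t)$, so that the generator is $L_0+\eps L_b$ and
\begin{equation}\label{drift}
(L_0+\eps L_b)\eta(x)=\tfrac12\Delta\eta(x)+\eps b(\eta)(x),\qquad
\tfrac d{dt}\rho_t=\tfrac12\Delta\rho_t+\eps b(\rho_t).
\end{equation}
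Constants $C$ depend only on $K$ and $j$, any further dependence being shown by a
subscript. For a random variable, $\|\cdot\|_p$ is the $L^p$ norm. For functions
on $\La_N$, $\|\cdot\|_\infty$ is the maximum norm and
$\langle f,g\rangle=\sum_xf(x)g(x)$.

Let $P_t=e^{t\Delta/2}$. This is the transition kernel of the reflected walk on
$\La_N$, and it is symmetric. Set $\kappa(t)=t^{-1/2}+\eps$, so that
\begin{equation}\label{intkappa}
\eps\int_0^t\kappa(r)\,dr=2\eps\sqrt t+\eps^2t\le2(1+\eps^2t).
\end{equation}

\begin{lemma}
Let $X_t$ be the reflected walk started at $x$. For $t>0$, $r\ge0$ and $p\ge1$,
\begin{align}
P_t(x,y)&\le C\kappa(t),\label{sup}\\
|P_tf(x)-P_tf(y)|&\le C(1+t)^{-1/2}|x-y|\,\|f\|_\infty,\label{grad}\\
\|X_t-x\|_p&\le C_p(1+t)^{1/2},\label{disp}\\
\|\rho_{r+t}-P_t\rho_r\|_\infty&\le C\eps\sqrt t\qquad\text{if }t\le N^2.
\label{heat}
\end{align}
\end{lemma}

\begin{proof}
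Let $W_t$ be the simple random walk on $\mathbb Z$ with total jump rate $1$,
started at $0$. Its law $q_t(k)$ is even and nonincreasing in $|k|$, with
$q_t(0)\le C(1+t)^{-1/2}$, and $\|W_t\|_p\le C_p(1+t)^{1/2}$. We may take
$X_t=\psi(x+W_t)$, where the folding map $\psi:\mathbb Z\to\La_N$ is the identity
on $\La_N$ and is invariant under the reflections about $\pm(N+\frac12)$. As
$\psi$ is $1$-Lipschitz, \eqref{disp} follows. By unimodality
$\sum_k|q_t(k+1)-q_t(k)|=2q_t(0)$, which gives \eqref{grad}. Also by unimodality,
an arithmetic progression of step $\ell$ has $q_t$-mass at most
$2q_t(0)+1/\ell$. Since $\psi^{-1}(y)$ consists of two progressions of step
$4N+2$, we get \eqref{sup}. Finally,
\[
\rho_{r+t}-P_t\rho_r=\eps\int_0^tP_{t-a}\,b(\rho_{r+a})\,da ,
\]
and $b(\cdot)$ is bounded and vanishes outside the $2K$ sites of $I$. So
\eqref{heat} follows from \eqref{sup} and \eqref{intkappa}.
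\end{proof}

\section{Correlations of the stirring process}\label{sec:stir}

In this section $\xi_t$ is the process with generator $L_0$, started from a fixed
configuration $\eta$, and $\EE$ is its expectation. We put
$\bar\xi_t=\EE\xi_t=P_t\eta$ and $\tilde\xi_t=\xi_t-\bar\xi_t$.

\begin{prop}\label{stir}
Let $1\le s\le N^2$ and $\delta=s^{-2/9}$. For every set $X\subset\La_N$ of $n$
sites,
\begin{equation}\label{stir1}
\Big|\EE\prod_{x\in X}\tilde\xi_s(x)\Big|\le C_n\delta^n.
\end{equation}
Moreover, let $Y,Z\subset\La_N$ be disjoint with $|Y|+|Z|\le\ell$, let $a_y$,
$y\in Y$, be real numbers, and let $F:\{0,1\}^Z\to[-1,1]$. Then
\begin{equation}\label{stir2}
\Big|\EE\Big[F(\xi_s|_Z)\prod_{y\in Y}\{\xi_s(y)-a_y\}\Big]\Big|
\le C_\ell\prod_{y\in Y}\big(\delta+|\bar\xi_s(y)-a_y|\big).
\end{equation}
\end{prop}

The proof uses two lemmas.

\begin{lemma}[\cite{BBL}]\label{roots}
For every $X\subset\La_N$ and $s\ge0$, the polynomial
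$Q(z)=\EE\prod_{x\in X}\{z+\tilde\xi_s(x)\}$ has only real roots.
\end{lemma}

\begin{proof}
Let $\HH$ be the open upper half-plane. Call a probability $\nu$ on
$\{0,1\}^{\La_N}$ \emph{stable} if
\[
G_\nu(\und z)=\int\prod_{x\in\La_N}\{z_x+\xi(x)\}\,\nu(d\xi)\ne0
\qquad\text{for all }\und z\in\HH^{\La_N}.
\]
Point masses are stable. We claim that stirring across a single bond preserves
stability. Freeze in $\HH$ all variables but the two belonging to the bond, and
call $f(z,w)$ the resulting function. It is affine in each variable and has no
zero in $\HH^2$. The stirring turns it into $\alpha f(z,w)+(1-\alpha)f(w,z)$ for
some $\alpha\in[0,1]$. Fix $z\in\HH$ and consider
\[
\phi(w)=f(z,w)/f(w,z).
\]
This is a constant or a M\"obius map, with neither zeros nor poles in $\HH$. Hence
$\phi(\HH)$ is a point, a disc or a half-plane. In each case it is convex, it
contains $\phi(z)=1$, and it omits $0$. Therefore $\alpha\phi(w)+(1-\alpha)\ne0$
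for all $w\in\HH$, which is the claim.

By the Lie product formula, the law $\nu$ of $\xi_s$ is a limit of laws obtained
from a point mass by finitely many single-bond stirrings. By Hurwitz's theorem
$G_\nu$ is zero-free in $\HH^{\La_N}$ or identically zero. The second case is
excluded, because the coefficient of $\prod_xz_x$ is $1$. Now set
$z_x=z-\bar\xi_s(x)$ for $x\in X$ and $z_x=\mathrm iR$ for $x\notin X$, divide by
$(\mathrm iR)^{|\La_N\setminus X|}$, and let $R\to\infty$. The limit is the monic
polynomial $Q$, so by Hurwitz's theorem again $Q$ has no root in $\HH$. Its
coefficients are real, hence so are its roots.
\end{proof}

\begin{lemma}\label{cov}
For $x\ne y$ let $w_t(\{x,y\})=-\EE[\tilde\xi_t(x)\tilde\xi_t(y)]$. If
$1\le s\le N^2$, then $0\le w_s\le Cs^{-1/2}\log(1+s)$.
\end{lemma}

\begin{proof}
Regard $\{x,y\}$ as a configuration with two particles, on which $L_0$ acts. As a
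function of $\{x,y\}$, $\EE[\xi_t(x)\xi_t(y)]$ solves $\partial_tu=L_0u$. The
product $\bar\xi_t(x)\bar\xi_t(y)$ solves the same equation with the additional
term $\frac12\one_{|x-y|=1}[\bar\xi_t(x)-\bar\xi_t(y)]^2$, which comes from the
bond joining $x$ and $y$. Their difference is $w_t$, and $w_0=0$. Thus, if $A_t$
is the two-particle stirring process started from $A=\{x,y\}$,
\[
w_s(A)=\frac12\int_0^s\sum_{z=-N}^{N-1}\PP\big[A_{s-r}=\{z,z+1\}\big]\,
[\bar\xi_r(z+1)-\bar\xi_r(z)]^2\,dr .
\]
In particular $w\ge0$ at all times and for every initial configuration. Applied
to the initial configuration $\one_A$, this gives, with \eqref{sup},
\[
\sum_z\PP\big[A_t=\{z,z+1\}\big]\le\sum_zP_t\one_A(z)\,P_t\one_A(z+1)
\le C\kappa(t).
\]
Since $\kappa(t)\le2t^{-1/2}$ for $t\le N^2$, we conclude by \eqref{grad} that
\[
w_s(A)\le C\int_0^s\frac{dr}{(s-r)^{1/2}(1+r)}\le Cs^{-1/2}\log(1+s).\qedhere
\]
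\end{proof}

\noindent{\bf Proof of Proposition \ref{stir}.}
For $n\le1$, \eqref{stir1} is trivial. For $n\ge2$ write
$Q(z)=\prod_{i=1}^n(z+r_i)$, with $r_i$ real by Lemma \ref{roots}. The
coefficients of $z^{n-1}$ and $z^{n-2}$ are
\[
\sum_ir_i=0,\qquad \sum_{i<k}r_ir_k=-\sum_{A\subset X,\,|A|=2}w_s(A).
\]
By Lemma \ref{cov}, $w_s\le Cs^{-4/9}=C\delta^2$, so
$\sum_ir_i^2=2\sum_Aw_s(A)\le Cn^2\delta^2$. Hence
\[
\Big|\EE\prod_{x\in X}\tilde\xi_s(x)\Big|=\prod_{i=1}^n|r_i|
\le\Big(\frac1n\sum_{i=1}^nr_i^2\Big)^{n/2}\le(Cn)^{n/2}\delta^n .
\]

In \eqref{stir2} we may assume, at the price of a factor $2^{|Z|}$, that $F$ is
the indicator of one configuration on $Z$. It is then a product over $z\in Z$ of
factors $\alpha_z\pm\tilde\xi_s(z)$ with $\alpha_z\in[0,1]$. Write also
$\xi_s(y)-a_y=[\bar\xi_s(y)-a_y]+\tilde\xi_s(y)$, expand all the products, and
apply \eqref{stir1} to each term. The resulting bound is
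$C_\ell(1+\delta)^{|Z|}\prod_{y\in Y}(\delta+|\bar\xi_s(y)-a_y|)$. \qed

\section{An integral inequality for the smoothed configuration}\label{sec:conc}

We return to the full process, which we construct as follows.

\medskip
\noindent{\bf Definition.} [\emph{Marks and rings}]
Each bond of $\La_N$ carries a Poisson process of \emph{marks}, of rate $1/2$. At
a mark the contents of the two sites are swapped. A further Poisson process, of
rate $j\eps$, gives the \emph{rings}, each of which has a fair random sign. A ring
of sign $+$ fills the rightmost empty site of $I_+$, and a ring of sign $-$
empties the leftmost occupied site of $I_-$, if there is one. All these objects
and $\eta_0$ are independent. We call $\mathcal F_t$ the $\sigma$-algebra of what
has happened up to time $t$.

\begin{prop}\label{conc}
There is $\lambda=\lambda(K,j)$ with the following property. Let $s\ge1$ and
$\delta=s^{-2/9}$, suppose that $\eps s\le\delta$, and put
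\[
e_t=P_s\eta_{t-s}-\rho_t,\qquad t\ge s.
\]
Then $\|e_t(x)\|_p\le C_p\,\delta\,e^{\lambda\eps^2t}$ for all $p\ge1$,
$t\ge s$ and $x\in\La_N$.
\end{prop}

We use Bernstein's inequality for martingales, see \cite{Fr} for discrete time
and \cite{DZ} for continuous time. If $M_0=0$, the jumps of $M$ are at most
$\sigma$ in absolute value, and its predictable quadratic variation is at most
$\sigma^2$, with $\sigma$ a constant, then
$\Pp[|M_t|\ge a\sigma]\le2e^{-a^2/(2+2a)}$ for all $a>0$. Consequently
\begin{equation}\label{bern}
\|M_t\|_p\le C_p\,\sigma .
\end{equation}

\begin{proof}[Proof of Proposition \ref{conc}]
Fix $t$ and $x$. Put $h_r=P_{t-r}(x,\cdot)$ and $V=\delta^2(1+\eps^2t)$. As
$s\le N$, we have $\kappa(s)\le2\delta^2$. So \eqref{sup} and \eqref{intkappa}
give
\begin{equation}\label{hb}
\langle h_r,h_r\rangle\le\|h_r\|_\infty\le C\delta^2\quad(r\le t-s),\qquad
\eps\int_0^{t-s}\kappa(t-r)^2\,dr\le CV.
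\end{equation}
Since $\partial_rh_r=-\frac12\Delta h_r$, it follows from \eqref{drift} that
\[
M_r=\langle h_r,\eta_r\rangle-\langle h_0,\eta_0\rangle
-\eps\int_0^r\langle h_a,b(\eta_a)\rangle\,da,\qquad 0\le r\le t-s,
\]
is a martingale, and that
$\rho_t(x)=\langle h_0,\rho_0\rangle+\eps\int_0^t\langle h_r,b(\rho_r)\rangle dr$.
Let $J=[s,t-s]$, which is empty if $t<2s$. For $r\in J$ put
$\bar b_r=\E[b(\eta_r)|\mathcal F_{r-s}]$ and
$\zeta_r=\langle h_r,b(\eta_r)-\bar b_r\rangle$, and put $\zeta_r=0$ for
$r\notin J$. Subtracting, we find
\begin{equation}\label{dec}
e_t(x)=\langle h_0,\eta_0-\rho_0\rangle+M_{t-s}+\eps\int_J\zeta_r\,dr
+\eps\int_J\langle h_r,\bar b_r-b(\rho_r)\rangle\,dr+R .
\end{equation}
Here $R$ collects the times in $[0,t]\setminus J$, so that
$|R|\le C\eps s\le C\delta$. We estimate the other four terms in order.

\smallskip
$\bullet$ The first is a sum of independent centered variables, bounded by the
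numbers $h_0(y)$. By \eqref{hb} and \eqref{bern} its $L^p$ norm is at most
$C_p\delta$.

\smallskip
$\bullet$ The jumps of $M$ are at most $C\delta^2$. Its predictable quadratic
variation is at most
\[
\int_0^{t-s}\Big\{\frac12\sum_{y=-N}^{N-1}[h_r(y+1)-h_r(y)]^2
+C\eps\kappa(t-r)^2\Big\}dr .
\]
The sum over $y$ equals $\frac d{dr}\langle h_r,h_r\rangle$, so by \eqref{hb} the
integral is at most $CV$. Thus $\|M_{t-s}\|_p\le C_p\sqrt V$.

\smallskip
$\bullet$ For each $a\in[0,s)$ the variables $\zeta_{a+ks}$, $k\ge1$, are
martingale differences with respect to $(\mathcal F_{a+ks})_k$. Also
$|\zeta_r|\le B_r:=C\kappa(t-r)\one_J(r)$. Using \eqref{bern}, then the
Cauchy--Schwarz inequality in $a$, and then \eqref{hb}, we obtain
\[
\Big\|\eps\int_J\zeta_r\,dr\Big\|_p
\le C_p\,\eps\int_0^s\Big(\sum_kB_{a+ks}^2\Big)^{1/2}da
\le C_p\,\eps\Big(s\int_JB_r^2\,dr\Big)^{1/2}\le C_p\sqrt{\eps sV},
\]
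which is at most $C_p\sqrt V$.

\smallskip
$\bullet$ With probability at least $1-j\eps s$ there is no ring in $(r-s,r]$.
Hence $\bar b_r$ differs by at most $C\eps s$ from $\EE\,b(\xi_s)$, where $\xi$ is
the stirring process started from $\eta_{r-s}$. Each component of $b$ is a
polynomial in at most $K$ variables, affine in each of them. Expanding it around
$\bar\xi_s=P_s\eta_{r-s}$ and using \eqref{stir1}, we get
$\|\bar b_r-b(P_s\eta_{r-s})\|_\infty\le C\delta$. Now $b$ is Lipschitz on the
cube, depends only on the sites of $I$, and vanishes outside $I$. Therefore
\[
|\langle h_r,\bar b_r-b(\rho_r)\rangle|
\le C\kappa(t-r)\Big(\delta+\sum_{y\in I}|e_r(y)|\Big).
\]

\smallskip
Let $g(t)=\max_x\|e_t(x)\|_p$, so that $g\le1$. Inserting the four bounds in
\eqref{dec}, and using \eqref{intkappa} and Minkowski's inequality, we arrive at
\begin{equation}\label{volterra}
g(t)\le C_p\,\delta(1+\eps^2t)+C'\eps\int_s^t\kappa(t-r)g(r)\,dr ,
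\end{equation}
where $C'$ depends on $K$ and $j$ but \emph{not on $p$}. Choose $\lambda\ge1$ so
large that
\[
C'\eps\int_0^\infty\kappa(r)e^{-\lambda\eps^2r}dr
=C'\big(\sqrt{\pi/\lambda}+1/\lambda\big)\le\tfrac12 .
\]
By \eqref{volterra} the finite number
$S=\sup_{t\ge s}e^{-\lambda\eps^2t}g(t)$ satisfies $S\le C_p\delta+S/2$, and the
proposition follows.
\end{proof}

\section{Proof of Theorem \ref{new}}\label{sec:proof}

Fix $n$, $\und x$ and a microscopic time $t>0$, and set
\[
\theta=\min\{t,N^2\},\qquad\delta=\theta^{-\gamma},\qquad s=\delta^{-9/2},\qquad
\Pi=\prod_{i=1}^n\{\eta_t(x_i)-\rho_t(x_i)\}.
\]
We have to show that $|\E\Pi|\le C_n(\delta e^{\lambda\eps^2t})^n$, with $\lambda$
from Proposition \ref{conc}. As $|\Pi|\le1$, we may assume that $s\ge2n$. The
value of $\gamma$ was chosen so that $\theta=s^2\delta^{-2K}$. Hence
\begin{equation}\label{scales}
2ns\le s^2\le\min\{t,N^2\},\qquad \eps s\le\delta^K\le\delta,
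\end{equation}
and Propositions \ref{stir} and \ref{conc} apply with these $s$ and $\delta$.

\medskip
\noindent{\bf The last long gap.}
Extend the Poisson process of rings to negative times, where it has no effect.
Let $\sigma_0=t$, and let $\sigma_1>\sigma_2>\dots$ be the rings before $t$. Put
\[
m=\min\{k\ge0:\sigma_k-\sigma_{k+1}>s\}.
\]
The gaps are independent exponential variables of rate $j\eps$, so
\begin{equation}\label{geom}
\Pp[m\ge k]\le(j\eps s)^k\le j^k\delta^{Kk}.
\end{equation}
Fix $k<n$. Let $\E'$ denote expectation conditioned on $m=k$ and on the times and
signs of the rings $\sigma_1,\dots,\sigma_k$. We shall prove that
\begin{equation}\label{claim}
|\E'\Pi|\le C_n\,\delta^{-Kk}\big(\delta e^{\lambda\eps^2t}\big)^n .
\end{equation}
Together with \eqref{geom} this proves the theorem, since then
\[
|\E\Pi|\le\Pp[m\ge n]
+\sum_{k<n}j^k\delta^{Kk}\,C_n\delta^{-Kk}\big(\delta e^{\lambda\eps^2t}\big)^n
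\le C_n\big(\delta e^{\lambda\eps^2t}\big)^n .
\]

Under $\E'$ the time $u=\sigma_k$ is fixed, $t-u\le ks$, and $u\ge s$ by
\eqref{scales}. There is no ring in $[u-s,u)$. The conditioning involves neither
$\eta_0$, nor the marks, nor the rings before $u-s$. So $\eta_{u-s}$ has its
unconditioned law, and it is independent of the marks after time $u-s$.

\medskip
\noindent{\bf Factorization.}
From each site at time $u$ start a path which follows the marks in $[u,t]$ and
ignores the rings. At any time these paths occupy each site exactly once. Let
$y_i$ be the starting point of the path which ends at $x_i$; the $y_i$ are
distinct. Let $Z$ be the set of starting points of the paths which lie in $I_\pm$
at the time of one of the $k$ rings, $\pm$ being the sign of that ring. Then
$|Z|\le Kk$.

A ring of sign $\pm$ inspects and modifies only the sites of $I_\pm$. Thus a path
starting outside $Z$ keeps its content up to time $t$, while the final contents of
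the paths starting in $Z$ are functions of $\eta_{u-}|_Z$. It follows that
\[
\Pi=F(\eta_{u-}|_Z)\prod_{i:\,y_i\notin Z}\{\eta_{u-}(y_i)-\rho_t(x_i)\},
\qquad|F|\le1,
\]
where $F$, $Z$ and the $y_i$ are determined by the marks in $[u,t]$. Given these
marks and $\eta_{u-s}$, the configuration $\eta_{u-}$ is the result of pure
stirring for a time $s$ from $\eta_{u-s}$. Apply \eqref{stir2} with
$\ell=(K+1)n$, and write $d_i=|P_s\eta_{u-s}(y_i)-\rho_t(x_i)|$. We get
\begin{equation}\label{holder}
|\E'\Pi|\le C_n\,\E'\prod_{i:\,y_i\notin Z}(\delta+d_i)
\le C_n\delta^{-Kk}\,\E'\prod_{i=1}^n(\delta+d_i)
\le C_n\delta^{-Kk}\prod_{i=1}^n\big(\delta+\|d_i\|_n\big).
\end{equation}
The second inequality restores at most $Kk$ missing factors, each at least
$\delta$. The third is H\"older's inequality; here and below the norms refer to
$\E'$.

\medskip
\noindent{\bf Estimate of $d_i$.}
We have $d_i\le|e_u(y_i)|+|\rho_u(y_i)-\rho_t(x_i)|$. The site $y_i$ has law
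$P_{t-u}(x_i,\cdot)$ and is independent of $\eta_{u-s}$, hence of $e_u$. So
Proposition \ref{conc} gives
\[
\|e_u(y_i)\|_n\le C_n\delta e^{\lambda\eps^2t}.
\]
For the second term let $f=P_{s^2-(t-u)}\rho_{t-s^2}$. By \eqref{scales},
$s^2-(t-u)\ge s^2/2$, so $f$ has Lipschitz constant at most $C/s$ by
\eqref{grad}. By \eqref{heat},
\[
\|\rho_u-f\|_\infty+\|\rho_t-P_{t-u}f\|_\infty\le C\eps s .
\]
Since $P_{t-u}f(x_i)=\E'f(y_i)$, we deduce from \eqref{disp} that
\[
\|\rho_u(y_i)-\rho_t(x_i)\|_n\le C\eps s+2\|f(y_i)-f(x_i)\|_n
\le C\eps s+C_ns^{-1/2}\le C_n\delta .
\]
Thus $\|d_i\|_n\le C_n\delta e^{\lambda\eps^2t}$, and \eqref{holder} yields
\eqref{claim}. \qed

\end{document}
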